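\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Coarse embeddings into relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-isometric embedding of a thick group into a relatively hyperbolic group is known to stay close to a peripheral coset. For coarse embeddings, horospheres show that this fails for every infinite virtually nilpotent group. We prove that there are no other exceptions among algebraically thick groups and amenable groups: if such a group is not virtually nilpotent, then every coarse embedding, and even every regular map, from it to a relatively hyperbolic group has its image uniformly close to a single peripheral coset. Nothing is assumed about the peripheral subgroups. Consequently, such a group coarsely embeds into a relatively hyperbolic group if and only if it coarsely embeds into one of the peripheral subgroups.
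\end{abstract}

\tableofcontents

\section{Introduction}

A relatively hyperbolic group is negatively curved away from its peripheral cosets, so a subspace without negative curvature ought to be trapped near one of them. For quasi-isometric embeddings, this principle underlies the rigidity theory of these groups. It was established by Schwartz for rank one lattices \cite{Sch95}, by Dru\c{t}u and Sapir for unconstricted domains \cite{DS05}, and by Behrstock, Dru\c{t}u and Mosher for thick spaces and for groups that are not relatively hyperbolic \cite{BDM09}.

Coarse embeddings, the geometric counterpart of subgroup inclusions, behave differently. They need not induce injective maps between asymptotic cones, and the principle is false for them: a horosphere coarsely embeds $\mathbb{Z}^2$ into a closed hyperbolic $3$-manifold group. This article addresses the problem of deciding which groups remain trapped.

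All our graphs are connected and of bounded degree, and finitely generated groups are identified with Cayley graphs. Following \cite{BST12}, a map between graphs is \emph{$L$-regular} if it is $L$-Lipschitz and at most $L$-to-one. Every coarse embedding is regular.

\begin{definition}
An infinite finitely generated group $H$ is \emph{coarsely parabolic} if, for every graph $X$ hyperbolic relative to a collection of subsets $\mathcal{P}$ and for every $L \geq 1$, there is $M \geq 0$ such that the image of each $L$-regular map $H \to X$ lies in the $M$-neighbourhood of a member of $\mathcal{P}$.
\end{definition}

The main example of a target is a finitely generated relatively hyperbolic group with its peripheral cosets. A hyperbolic group is regarded as hyperbolic relative to the trivial subgroup.

An infinite finitely generated group is \emph{unconstricted} if at least one of its asymptotic cones has no cut point. \emph{Algebraically thick} groups are built from unconstricted groups by repeatedly joining subgroups along infinite intersections; see Section~\ref{sec:thick}. Our main result solves the problem for these groups and for amenable groups.

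\begin{thm}\label{thm:main}
Let $H$ be an infinite finitely generated group that is amenable or algebraically thick (for instance, unconstricted). Then these four conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ is not virtually nilpotent;
\item[(ii)] $H$ is coarsely parabolic;
\item[(iii)] every coarse embedding of $H$ into a relatively hyperbolic group has its image in a bounded neighbourhood of a peripheral coset;
\item[(iv)] $H$ does not coarsely embed into any hyperbolic group.
\end{itemize}
\end{thm}

The closest earlier results concern condition (iv). Hume and Sisto proved it for groups of exponential growth and linear divergence \cite{HS17}. Tessera, using work of Le Coz and Gournay \cite{LCG19}, proved it for amenable groups that are not virtually nilpotent \cite{Tes20}. These obstructions extend to targets with virtually nilpotent peripheral subgroups, since such targets coarsely embed into hyperbolic graphs of bounded degree \cite{DY05}. With arbitrary peripheral subgroups, however, embeddings may exist, and the task is to locate them. Monotone invariants such as Poincar\'e profiles \cite{HMT22} do not do this, while coarse separation \cite{BGT26} does so when the target splits suitably. To our knowledge, (iii) was not previously known for any of the families considered here.

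Composing an embedding with a closest-point projection to the coset given by Theorem~\ref{thm:main}, we obtain:

\begin{cor}\label{cor:reduce}
Let $H$ be a finitely generated group that is amenable or algebraically thick, and not virtually nilpotent. Then $H$ coarsely embeds into a relatively hyperbolic group if and only if it coarsely embeds into one of its peripheral subgroups. The same holds for regular maps.
\end{cor}

For example, $\mathbb{Z}_2 \wr \mathbb{Z}$ has asymptotic dimension one, so no group hyperbolic relative to $\mathbb{Z}_2 \wr \mathbb{Z}$ coarsely contains $\mathbb{F}_2 \times \mathbb{Z}$. Yet the asymptotic dimension and the Poincar\'e profiles of such a group can exceed those of $\mathbb{F}_2 \times \mathbb{Z}$.

The uniformity in (ii) also shows that peripheral structures are preserved.

\begin{cor}
Let $f : G \to G'$ be a coarse embedding between relatively hyperbolic groups. Assume that each peripheral subgroup of $G$ is amenable or algebraically thick, and is not virtually nilpotent. Then there is $M \geq 0$ such that $f$ sends every peripheral coset of $G$ into the $M$-neighbourhood of a peripheral coset of $G'$.
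\end{cor}

\begin{proof}
There are finitely many peripheral subgroups $P \leq G$, and the maps $p \mapsto f(gp)$ from $P$ to $G'$ are regular with a constant independent of $g$.
\end{proof}

Thick groups are handled through a combination theorem, in which the subgroups are allowed to be distorted.

\begin{thm}\label{thm:comb}
Let $H$ be generated by two finitely generated subgroups with infinite intersection. If each of them is coarsely parabolic or virtually nilpotent, then $H$ is coarsely parabolic or virtually nilpotent.
\end{thm}

Here are some concrete cases.

\begin{cor}
A finitely generated group that is not virtually nilpotent is coarsely parabolic as soon as it is one of the following:
\begin{itemize}
\item the mapping class group of an orientable surface of genus $g$ with $p$ punctures, where $3g+p \geq 5$;
\item $\mathrm{Aut}(\mathbb{F}_n)$ or $\mathrm{Out}(\mathbb{F}_n)$, where $n \geq 3$;
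\item a lattice in a simple Lie group of real rank at least two;
\item a group satisfying a law, or a product of two infinite groups;
\item an Artin group with connected presentation graph.
\end{itemize}
\end{cor}

\begin{proof}
The first four families are algebraically thick \cite{DS05,BDM09}. In an Artin group, the two generators spanning an edge generate a subgroup with a central element of infinite order. This subgroup is virtually cyclic or unconstricted \cite[Section~6]{DS05}. Adjacent edges give subgroups with infinite intersection, so Theorem~\ref{thm:comb} applies inductively.
\end{proof}

\begin{cor}
An infinite Coxeter group is coarsely parabolic if and only if it is neither virtually nilpotent nor hyperbolic relative to proper subgroups.
\end{cor}

\begin{proof}
An infinite Coxeter group that is not hyperbolic relative to proper subgroups is algebraically thick \cite{BHS17}, and Theorem~\ref{thm:main} applies. For the other groups, the identity map is not close to a peripheral coset.
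\end{proof}

For amenable groups, we can allow infinite fibres. Say that a map $f : Y \to X$ is \emph{$(L,k)$-regular} if it is $L$-Lipschitz and
\[ |f^{-1}(a) \cap B(z,r)| \leq L r^k \quad \text{for all } a \in X,\ z \in Y,\ r \geq 1. \]
The case $k=0$ is that of $L$-regular maps. These maps are examples of the \emph{gentle} maps of Genevois \cite{Gen26}.

\begin{thm}\label{thm:fibres}
Let $H$ be a finitely generated amenable group that is not virtually nilpotent, and let $X$ be a graph hyperbolic relative to $\mathcal{P}$. For all $L$ and $k$, there is $M \geq 0$ such that the image of each $(L,k)$-regular map $H \to X$ lies in the $M$-neighbourhood of a member of $\mathcal{P}$.
\end{thm}

In particular, if $G$ is relatively hyperbolic and $N$ has polynomial growth, then a regular map $H \to G \times N$ stays close to $gP \times N$ for some peripheral coset $gP$. When $G$ is hyperbolic no such map exists, as shown in \cite{Tes20}. For $H = \mathbb{Z}_2 \wr \mathbb{Z}$ and $X$ hyperbolic, Theorem~\ref{thm:fibres} is proved in \cite{Gen26} under a weaker assumption on fibres. The projection $\mathbb{F}_2 \times \mathbb{Z} \to \mathbb{F}_2$ shows that the theorem does not extend to unconstricted groups.

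Our proofs have a common first step. If a regular map leaves the peripheral sets, then pulling back a Floyd weight produces a function on the domain that has few large values but is expensive to cross (Sections~\ref{sec:barriers} and~\ref{sec:criterion}). We exclude such functions using F\o lner sets for amenable groups (Section~\ref{sec:amenable}) and random walks for unconstricted groups (Section~\ref{sec:unconstricted}). For thick groups, the remaining difficulty is that all the pieces may be nilpotent (Section~\ref{sec:thick}).

That last step is algebraic, and it does not cover the purely metric notion of thickness from \cite{BDM09}.

\begin{question}
Is every metrically thick group either virtually nilpotent or coarsely parabolic?
\end{question}

\section{Sparse barriers}\label{sec:barriers}

We begin with the property of the domain on which everything else depends. Graphs are identified with their vertex sets, balls are closed, and $A^{+r}$ is the $r$-neighbourhood of $A$. A \emph{weight} on a graph $Y$ is a function $w : Y \to [0,1]$. The weight of a path $\gamma=(y_0,\dots,y_n)$, where $n \geq 0$, is $w(\gamma) := \sum_{i=0}^n w(y_i)$.

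\begin{definition}
Let $d,R \geq 1$ and $k \geq 0$ be integers, and let $C>0$. A weight $w$ on $Y$ is
\begin{itemize}
\item an \emph{$R$-barrier} if there exist $x,y \in Y$ such that every path from $B(x,R)$ to $B(y,R)$ has weight at least $1$;
\item \emph{$(C,d,k)$-sparse} if $|\{w \geq t\} \cap B(z,r)| \leq C t^{-d} r^k$ for all $z \in Y$, $0<t \leq 1$ and $r \geq 1$.
\end{itemize}
The graph $Y$ is \emph{$(d,k)$-permeable} if, for every $C$, there is $R$ such that no $(C,d,k)$-sparse weight is an $R$-barrier.
\end{definition}

When $k=0$, sparseness just says that $|\{w \geq t\}| \leq Ct^{-d}$.

\paragraph{First examples.} Permeability can fail for several reasons.

\begin{ex}
A graph with more than one end is never permeable. The indicator function of a finite set separating two ends is sparse, and is an $R$-barrier for every $R$. Likewise, the indicator function of $\{1\} \times \mathbb{Z}$ shows that $\mathbb{F}_2 \times \mathbb{Z}$ is not $(d,1)$-permeable.
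\end{ex}

\begin{ex}
An infinite group of growth $O(n^d)$ is not $(d,0)$-permeable. The weight equal to $1/R$ on $B(1,2R)$ and to $0$ elsewhere is an $R$-barrier, and it is $(C,d,0)$-sparse with $C$ independent of $R$.
\end{ex}

The second obstruction only affects virtually nilpotent groups, by Gromov's theorem in the form given by van den Dries and Wilkie.

\begin{fact}[\cite{Gro81,vdDW84}]\label{fact:growth}
If a finitely generated group is not virtually nilpotent, then for every $m$ there is $c>0$ such that $|B(1,n)| \geq cn^m$ for all $n \geq 1$.
\end{fact}

\section{A criterion for staying near a peripheral set}\label{sec:criterion}

Throughout this section, $X$ is a graph hyperbolic relative to $\mathcal{P}$, that is, asymptotically tree-graded with respect to $\mathcal{P}$ in the sense of \cite{DS05}. We prove:

\begin{thm}\label{thm:criterion}
There is an integer $d=d(X) \geq 1$ with the following property. For every $k \geq 0$, every $(d,k)$-permeable graph $Y$ and every $L \geq 1$, there is $M \geq 0$ such that each $(L,k)$-regular map $f : Y \to X$ satisfies $f(Y) \subset P^{+M}$ for some $P \in \mathcal{P}$.
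\end{thm}

Relative hyperbolicity is used only through the next statement.

\begin{fact}\label{fact:transient}
There is an integer $D \geq 1$, and for all $a,b \in X$ there are a geodesic $[a,b]$ and a set of vertices $T(a,b) \subset [a,b]$, such that:
\begin{itemize}
\item[(a)] $T(a,b) \subset (T(a,c) \cup T(c,b))^{+D}$ for all $a,b,c \in X$;
\item[(b)] every subsegment of $[a,b]$ disjoint from $T(a,b)$ lies in $P^{+D}$ for some $P \in \mathcal{P}$;
\item[(c)] for every $r$ there is $\beta(r)$ such that $\mathrm{diam}(P^{+r} \cap Q^{+r}) \leq \beta(r)$ for all distinct $P,Q \in \mathcal{P}$.
\end{itemize}
\end{fact}

One takes for $T(a,b)$ the vertices of $[a,b]$ within distance $1$ of a \emph{transient} point, a notion due to Hruska \cite{Hru10}. Items (a) and (b) are then given by \cite[Lemma~3.3]{Sis17}, and (c) is part of \cite[Theorem~4.1]{DS05}.

Set $\lambda := 2^{-1/(2D+1)}$. For $o \in X$ and a path $\gamma=(a_0,\dots,a_n)$ in $X$, let
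\[ \ell_o(\gamma) := \sum_{i=0}^n \lambda^{d(o,a_i)}. \]
For groups, the following estimate on Floyd lengths is essentially due to Gerasimov and Potyagailo \cite{Ger12,GP16}. We include a short proof for graphs.

\begin{lemma}\label{lem:floyd}
If $o \in T(a,b)$, then every path $\gamma$ from $a$ to $b$ satisfies $\ell_o(\gamma) \geq 1/2$.
\end{lemma}

\begin{proof}
Write $\gamma=(a_0,\dots,a_n)$ and argue by induction on $n$. If $d(o,\gamma) \leq 2D+1$, which is the case when $n=0$, then a single term of the sum is at least $1/2$. Assume that $d(o,\gamma) > 2D+1$.

Choose $i$ such that the indices smaller than $i$, and the indices larger than $i$, each contribute at most half of $\ell_o(\gamma)$. Put $a_{-1}:=a_0$ and $a_{n+1}:=a_n$. Applying Fact~\ref{fact:transient}(a) twice, we find
\[ o' \in T(a_0,a_{i-1}) \cup T(a_{i-1},a_{i+1}) \cup T(a_{i+1},a_n) \quad \text{with } d(o,o') \leq 2D. \]
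As $d(o',\gamma)>1$, either $i \geq 1$ and $o'$ lies in the first set, or $i \leq n-1$ and $o'$ lies in the third. Let $\gamma'$ be $(a_0,\dots,a_{i-1})$ or $(a_{i+1},\dots,a_n)$ accordingly. The induction hypothesis gives
\[ \ell_o(\gamma) \geq 2\ell_o(\gamma') \geq 2\lambda^{2D}\ell_{o'}(\gamma') \geq \lambda^{2D} \geq 1/2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\Delta \geq 2$ bound the degrees in $X$, so that a ball of radius $s$ has at most $\Delta^{s+1}$ vertices. Choose $d$ with $\lambda^{-d} \geq \Delta$. Let $Y$ be $(d,k)$-permeable and let $f : Y \to X$ be $(L,k)$-regular, where we may take $L$ to be an integer.

\begin{claim}\label{claim:ends}
There is an integer $K$, independent of $f$, such that $T(f(x),f(y)) \subset \{f(x),f(y)\}^{+K}$ for all $x,y \in Y$.
\end{claim}

Set $\varepsilon := \lambda^L/(4L)$ and $C := L\Delta\varepsilon^{-d}$. Let $R$ be given by permeability for this $C$, and choose $K$ with $2R\lambda^{K-LR} \leq \varepsilon$. Suppose that some $o \in T(f(x),f(y))$ is at distance more than $K$ from both $f(x)$ and $f(y)$. Define
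\[ v(z) := \lambda^{d(o,f(z))} \quad \text{and} \quad w(z) := \min(1, v(z)/\varepsilon) \qquad (z \in Y). \]
If $w(z) \geq t$, then $f(z) \in B(o,s)$ where $\lambda^s = \varepsilon t$. This ball has at most $\Delta (\varepsilon t)^{-d}$ vertices, so $w$ is $(C,d,k)$-sparse.

Let $(z_0,\dots,z_n)$ be a path from $x$ to $y$. Joining the successive $f(z_i)$ by geodesics gives a path in $X$ on which $\ell_o$ is at most $L\lambda^{-L}\sum_i v(z_i)$. Hence $\sum_i v(z_i) \geq 2\varepsilon$ by Lemma~\ref{lem:floyd}.

Now, a path from $B(x,R)$ to $B(y,R)$ extends to a path from $x$ to $y$ by adding at most $2R$ vertices of these two balls, and $v \leq \lambda^{K-LR}$ at each added vertex. So the sum of $v$ along the original path is at least $\varepsilon$, and its $w$-weight is at least $1$. Thus $w$ is an $R$-barrier, contrary to the choice of $R$. The claim is proved.

\medskip
Set $M := K+D+1$ and $N := \max(2K+2, \beta(M+L))$. Call a pair $(x,y)$ \emph{distant} if $d(f(x),f(y)) > N$. By Claim~\ref{claim:ends} and Fact~\ref{fact:transient}(b), for each distant pair there is $P(x,y) \in \mathcal{P}$ with
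\[ f(x),f(y) \in P(x,y)^{+M}. \]
By Fact~\ref{fact:transient}(c), no other member of $\mathcal{P}$ has both $f(x)$ and $f(y)$ in its $(M+L)$-neighbourhood. Consequently, for two distant pairs,
\begin{equation}\label{eq:local}
P(x,y)=P(x',y') \quad \text{whenever } d(x,x') \leq 1 \text{ and } d(y,y') \leq 1.
\end{equation}

\begin{claim}\label{claim:unique}
The map $f$ is unbounded. Moreover, for each $x$, the set $P(x,y)$ does not depend on $y$ once $d(f(x),f(y))$ is large enough.
\end{claim}

If $f$ were bounded, the constant weight $1$ would be $(C',d,k)$-sparse for some $C'$. It is an $R'$-barrier for every $R'$, so this contradicts permeability.

Next, let $E := f^{-1}(B(f(x),N))$. Its indicator function is $(L\Delta^{N+1},d,k)$-sparse. So there is $R'$ such that any two balls of radius $R'$ are joined by a path avoiding $E$. If $f(y)$ and $f(y')$ are at distance more than $N+LR'$ from $f(x)$, then $B(y,R')$ and $B(y',R')$ avoid $E$. Hence $y$ and $y'$ are joined by a path all of whose vertices form a distant pair with $x$. Applying \eqref{eq:local} along it proves the claim.

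\medskip
Let $P(x)$ be the eventual value given by Claim~\ref{claim:unique}. If $x$ and $x'$ are adjacent, then \eqref{eq:local}, applied with $y=y'$ and $f(y)$ very far away, shows that $P(x)=P(x')$. Since $Y$ is connected, $P(x)$ is a constant $P$, and $f(Y) \subset P^{+M}$.
\end{proof}

\section{Application to amenable groups}\label{sec:amenable}

Theorem~\ref{thm:fibres} will be deduced from the following statement. It also applies to nilpotent groups of large growth degree, which will matter in Section~\ref{sec:thick}.

\begin{thm}\label{thm:amenable}
Let $d \geq 1$, $k \geq 0$ and $m := 2d+k+3$. Let $H$ be a finitely generated amenable group such that $|B(1,n)| \geq cn^m$ for some $c>0$ and all $n \geq 1$. Then $H$ is $(d,k)$-permeable.
\end{thm}

Fix such a group, with finite symmetric generating set $S$, and set $\theta := 1-1/m$. Let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. By the inequality of Coulhon and Saloff-Coste \cite{CSC93}, the growth assumption provides $\kappa>0$ such that
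\begin{equation}\label{eq:iso}
|\partial A| \geq 2\kappa |A|^\theta \quad \text{for every finite } A \subset H.
\end{equation}

We first show that a similar inequality holds inside well-chosen F\o lner sets. The idea that optimal F\o lner sets are hard to cut comes from \cite{LCG19}. What we need is a constant that is uniform over subsets of all sizes.

\begin{lemma}\label{lem:folner}
Every finite subset of $H$ is contained in a finite set $F$ such that
\[ e(A,F \setminus A) \geq \frac{\kappa}{2m}|A|^\theta \quad \text{for every } A \subset F \text{ with } |A| \leq |F|/2. \]
\end{lemma}

\begin{proof}
Let $\eta>0$. By amenability, some non-empty finite set $F$ satisfies
\[ |\partial F| \leq \eta|F| + \kappa|F|^\theta. \]
Choose one of minimal cardinality. By \eqref{eq:iso}, $\kappa|F|^\theta \leq |\partial F|/2$, so $|\partial F| \leq 2\eta|F|$.

Let $A \subset F$ be non-empty, with $a:=|A| \leq b:=|F \setminus A|$. By minimality, both $A$ and $F \setminus A$ violate the displayed inequality. Therefore
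\[ 2e(A,F\setminus A) = |\partial A| + |\partial(F \setminus A)| - |\partial F| > \kappa\left(a^\theta + b^\theta - (a+b)^\theta\right). \]
By concavity, $(a+b)^\theta - b^\theta \leq \theta a b^{\theta-1} \leq \theta a^\theta$. So the right-hand side is at least $\kappa a^\theta/m$, which is the required inequality.

Finally, given $r$, at most $|\partial F| \cdot |B(1,r)|$ points $g \in F$ satisfy $B(g,r) \not\subset F$. So $F$ contains a ball of radius $r$ when $\eta$ is small enough, and a left translate of $F$ then contains $B(1,r)$.
\end{proof}

We now grow two sets inside $F$ through vertices of small weight until they meet. The estimate is of the kind used for the firefighter problem in \cite{ABK20}. Going around the preimage of a ball of logarithmic radius, by means of a bound on the growth of fibres, is also the mechanism in \cite[Section~3]{Gen26}.

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
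Fix $C>0$. Set $q := 2d+k$ and $\kappa' := \kappa/(2m|S|)$. Since $m=q+3$, we have $(q+2)\theta > q+1$. We can therefore choose $R \geq 3$ such that
\begin{equation}\label{eq:start}
cR^m - CR^q \geq R^{q+2}
\end{equation}
and
\begin{equation}\label{eq:step}
n^{q+2} + \kappa' n^{(q+2)\theta} - C(n+1)^q \geq (n+1)^{q+2} \quad \text{for all } n \geq R.
\end{equation}

Let $w$ be a $(C,d,k)$-sparse weight and let $x,y \in H$. Take $F \supset B(x,R) \cup B(y,R)$ as in Lemma~\ref{lem:folner}. Define $A_R := \{z \in B(x,R) \mid w(z) < R^{-2}\}$ and, for $n \geq R$,
\[ A_{n+1} := A_n \cup \{ z \in F \mid z \text{ has a neighbour in } A_n \text{ and } w(z) < (n+1)^{-2} \}. \]
By induction, $A_n \subset B(x,n)$, and each vertex of $A_n$ is joined to $B(x,R)$ by a path of weight less than $\sum_{j=R}^n j^{-2} < 1/2$.

We claim that $|A_n| > |F|/2$ for some $n$. Assume otherwise. By sparseness, at most $Cn^q$ vertices of $B(x,n)$ have weight at least $n^{-2}$. So $|A_R| \geq R^{q+2}$ by \eqref{eq:start}. Moreover, $A_n$ has at least $\kappa'|A_n|^\theta$ neighbours in $F \setminus A_n$, whence
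\[ |A_{n+1}| \geq |A_n| + \kappa'|A_n|^\theta - C(n+1)^q. \]
By \eqref{eq:step}, $|A_n| \geq n^{q+2}$ for all $n \geq R$. This is absurd because $F$ is finite.

The same construction started from $y$ also fills more than half of $F$. The two sets intersect, which yields a path of weight less than $1$ from $B(x,R)$ to $B(y,R)$. So $w$ is not an $R$-barrier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
By Fact~\ref{fact:growth} and Theorem~\ref{thm:amenable}, $H$ is $(d,k)$-permeable for all $d$ and $k$. Theorem~\ref{thm:criterion} concludes.
\end{proof}

\section{Application to unconstricted groups}\label{sec:unconstricted}

The counterpart of Theorem~\ref{thm:amenable} for unconstricted groups reads as follows.

\begin{thm}\label{thm:unconstricted}
An unconstricted group that is not virtually nilpotent is $(d,0)$-permeable for every $d \geq 1$.
\end{thm}

We will place translates of one barrier along a random trajectory. Every path between the two ends of the trajectory must cross linearly many of them, and they overlap too little for a short detour to do so. The underlying observation, that a random walk accumulates little weight, is close to Gournay's construction of boundary values \cite{Gou15}.

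Let $H$ be a finitely generated group that is neither virtually nilpotent nor $(d,0)$-permeable. Thus, for some $C$, there is a $(C,d,0)$-sparse $R$-barrier for every $R$. We must find a cut point in each asymptotic cone of $H$.

Let $(Z_n)_{n \in \mathbb{Z}}$ be the two-sided simple random walk: $Z_0=1$, and the increments $Z_{n-1}^{-1}Z_n$ are independent and uniform in a finite symmetric generating set. By Varopoulos' theorem \cite[Section~14]{Woe00}, growth at least of order $n^{2m}$ implies $\sup_g \mathbb{P}(Z_n=g) = O(n^{-m})$. So Fact~\ref{fact:growth} gives $c>0$ such that
\begin{equation}\label{eq:heat}
\mathbb{P}(Z_n = g) \leq c\, n^{-4d-2} \quad \text{for all } n \geq 1,\ g \in H.
\end{equation}

\begin{lemma}\label{lem:separate}
There exist a $(C,d,0)$-sparse weight $w$ and an integer $J$ such that the following event has positive probability:
\begin{itemize}
\item[$(\mathcal{A})$] for all $i,j \geq J$, every path from $Z_{-i}$ to $Z_j$ has weight at least $1/2$.
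\end{itemize}
\end{lemma}

\begin{proof}
Choose $R \geq 5$ with $\sum_{n \geq R} cCn^{-2d-2} < 1$. Let $w$ be a $(C,d,0)$-sparse $R$-barrier, between $B(x,R)$ and $B(y,R)$ say. At most $Cn^{2d}$ vertices have weight at least $n^{-2}$. So, by \eqref{eq:heat}, a simple random walk started at any point has positive probability of being at a vertex of weight less than $n^{-2}$ at every time $n \geq R$. In that case, its trajectory from time $R$ on has total weight less than $1/4$.

With positive probability, $Z_{-|x|}=x$ and $Z_{|y|}=y$, where $|\cdot|$ is the word length. Conditionally on this, $(Z_{-|x|-n})_{n \geq 0}$ and $(Z_{|y|+n})_{n \geq 0}$ are independent simple random walks from $x$ and $y$. With positive probability, both behave as above. Set $J := R+\max(|x|,|y|)$. For $i,j \geq J$, any path from $Z_{-i}$ to $Z_j$ then extends along these two trajectories to a path from $B(x,R)$ to $B(y,R)$, with additional weight less than $1/2$. Hence $(\mathcal{A})$ holds.
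\end{proof}

Fix $w$ and $J$ as in the lemma. For $\ell \geq 0$, let $E_\ell := \{w \geq 4^{-\ell}\}$, a set with at most $C4^{d\ell}$ elements. For $t \in \mathbb{Z}$, let $w_t(g) := w(Z_t^{-1}g)$.

\begin{lemma}\label{lem:good}
There exist a trajectory $(Z_n)$, a set $I \subset \mathbb{Z}$ and constants $\sigma,W>0$ and $\ell_0$ such that:
\begin{itemize}
\item[(a)] $|I \cap [0,n]|/n$ and $|I \cap [-n,0]|/n$ both tend to $\sigma$;
\item[(b)] if $\gamma$ is a path from $Z_a$ to $Z_b$ and $t \in I \cap [a+J,b-J]$, then $w_t(\gamma) \geq 1/2$;
\item[(c)] for all $g \in H$ and $\ell \geq \ell_0$,
\[ \sum_{t \in I} w_t(g) \leq W \quad \text{and} \quad \sum_{t \in I,\ Z_t^{-1}g \notin E_\ell} w_t(g) \leq 4 \cdot 2^{-\ell}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Consider the event
\begin{itemize}
\item[$(\mathcal{B})$] for all $\ell \geq \ell_0$ and $n \geq 2^\ell$, we have $Z_n \notin E_\ell E_\ell^{-1}$.
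\end{itemize}
By \eqref{eq:heat}, it fails with probability at most
\[ \sum_{\ell \geq \ell_0} C^2 2^{4d\ell} \sum_{n \geq 2^\ell} c\,n^{-4d-2} \leq 2cC^2 \sum_{\ell \geq \ell_0} 2^{-\ell}. \]
So we can fix $\ell_0$ such that $\sigma := \mathbb{P}(\mathcal{A} \cap \mathcal{B}) > 0$. Let $I$ be the set of times $t$ such that $(Z_t^{-1}Z_{t+n})_{n \in \mathbb{Z}}$ satisfies $(\mathcal{A})$ and $(\mathcal{B})$. The shift on increments is ergodic, so (a) holds almost surely by Birkhoff's theorem. Fix a trajectory for which it does. Item (b) is a translate of $(\mathcal{A})$.

Let $g \in H$ and $\ell \geq \ell_0$. Suppose that $t<t'$ belong to $I$ and that $Z_t^{-1}g$ and $Z_{t'}^{-1}g$ both lie in $E_\ell$. Then
\[ Z_t^{-1}Z_{t'} = (Z_t^{-1}g)(Z_{t'}^{-1}g)^{-1} \in E_\ell E_\ell^{-1}, \]
so $t'-t<2^\ell$ by $(\mathcal{B})$. Thus at most $2^\ell$ times $t \in I$ satisfy $Z_t^{-1}g \in E_\ell$. Since $w < 4^{1-j}$ on $E_j \setminus E_{j-1}$, the second sum in (c) is at most $\sum_{j>\ell} 2^j4^{1-j} = 4 \cdot 2^{-\ell}$. Taking $\ell=\ell_0$, the first sum is at most $W := 2^{\ell_0}+4$.
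\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unconstricted}]
We keep the notation above. Applying Lemma~\ref{lem:good}(b) and (c) to a geodesic gives
\[ W \cdot \left(d(Z_a,Z_b)+1\right) \geq \tfrac12 \left|I \cap [a+J,b-J]\right|. \]
Hence $\liminf_{n \to \infty} |Z_{\pm n}|/n \geq \sigma/(2W)$.

Consider an asymptotic cone of $H$, with ultrafilter $\omega$, basepoint $o=(1)$ and scaling sequence $(r_n)$, which we may take to consist of integers. The points $z_\pm := (Z_{\pm r_n})$ are distinct from $o$. Suppose that $o$ is not a cut point. As the cone is geodesic, the connected open set obtained by removing $o$ is path-connected. So $z_-$ and $z_+$ are joined by a path at distance at least $4\rho$ from $o$, for some $0<\rho<1$.

Choose points $z_-=p_0,\dots,p_N=z_+$ on this path with consecutive distances less than $\rho$. Represent them by sequences in $H$, and join the representatives by geodesics. For $\omega$-almost every $n$, we obtain a path $\gamma_n$ from $Z_{-r_n}$ to $Z_{r_n}$ with at most $N\rho r_n+1$ vertices, all at distance at least $2\rho r_n$ from $1$.

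Fix $\ell \geq \ell_0$. If $0 \leq t \leq \rho r_n$ and $g \in \gamma_n$, then $|Z_t^{-1}g| \geq \rho r_n$. Because $E_\ell$ is finite, for $\omega$-almost every $n$ none of these elements $Z_t^{-1}g$ lies in $E_\ell$, and $[0,\rho r_n] \subset [-r_n+J,r_n-J]$. Lemma~\ref{lem:good} then gives
\[ \tfrac12 \left|I \cap [0,\rho r_n]\right| \leq \sum_{t \in I \cap [0,\rho r_n]} w_t(\gamma_n) \leq 4 \cdot 2^{-\ell}(N\rho r_n+1). \]
Dividing by $\rho r_n$ and passing to the limit, we find $\sigma \leq 8N2^{-\ell}$. This fails for large $\ell$. So every asymptotic cone of $H$ has a cut point.
\end{proof}

\section{Application to thick groups}\label{sec:thick}

It remains to prove Theorems~\ref{thm:main} and~\ref{thm:comb}. Following \cite{BDM09}, a group is \emph{algebraically thick of order $0$} if it is unconstricted. It is \emph{algebraically thick of order at most $n+1$} if it has a finite family of finitely generated undistorted subgroups, algebraically thick of order at most $n$, such that the family generates a subgroup of finite index and any two members are connected by a chain of members with consecutive intersections infinite.

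Fix a graph $X$ hyperbolic relative to $\mathcal{P}$, and let $d=d(X)$ be given by Theorem~\ref{thm:criterion}.

\begin{definition}
An infinite finitely generated group $H$ is \emph{confined} if, for every $L$, there is $M$ such that each $L$-regular map $H \to X$ has its image in $P^{+M}$ for some $P \in \mathcal{P}$. A finitely generated group is \emph{admissible} if it is confined or virtually nilpotent.
\end{definition}

The heart of the section is the following statement.

\begin{prop}\label{prop:join}
A group generated by two admissible subgroups with infinite intersection is admissible.
\end{prop}

We write $h(\cdot)$ for the Hirsch length, and refer to \cite{DK18} for standard properties of nilpotent groups. The previous sections provide our supply of admissible groups.

\begin{lemma}\label{lem:supply}
A finitely generated group is admissible if it is amenable, or unconstricted, or has a central element of infinite order. A finitely generated virtually nilpotent group of Hirsch length at least $2d+3$ is confined.
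\end{lemma}

\begin{proof}
The first two cases follow from Theorems~\ref{thm:fibres}, \ref{thm:unconstricted} and~\ref{thm:criterion}. A group with a central element of infinite order is virtually cyclic or unconstricted \cite[Section~6]{DS05}. By the Bass--Guivarc'h formula, the growth degree of a virtually nilpotent group is at least its Hirsch length, so the last assertion follows from Theorems~\ref{thm:amenable} and~\ref{thm:criterion}.
\end{proof}

\subsection{Enlarging confined subgroups}

The first two items below follow the usual argument for networks \cite{BDM09}.

\begin{lemma}\label{lem:enlarge}
Let $A$ be a confined subgroup of some group.
\begin{itemize}
\item[(a)] If $S$ is a finite set and $A \cap sAs^{-1}$ is infinite for every $s \in S$, then $\langle A,S \rangle$ is confined.
\item[(b)] If $B$ is confined and $A \cap B$ is infinite, then $\langle A,B \rangle$ is confined.
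\item[(c)] If $B$ is finitely generated and virtually nilpotent and $A \cap B$ is infinite, then $\langle A,B \rangle$ is confined.
\end{itemize}
In particular, a group with an admissible subgroup of finite index is admissible.
\end{lemma}

\begin{proof}
In (a) and (b), let $H$ be the group generated and let $f : H \to X$ be $L$-regular. The maps $a \mapsto f(ga)$ from $A$ to $X$ are regular with a constant independent of $g$ and $f$. So $f(gA) \subset P_g^{+M}$ for some $P_g \in \mathcal{P}$, where $M$ is independent of $g$ and $f$.

The map $f$ sends infinite sets to unbounded sets. By Fact~\ref{fact:transient}(c), $P_g$ is therefore the only member of $\mathcal{P}$ having a bounded neighbourhood that contains the image of an infinite subset of $gA$. In particular, $P_{ga}=P_g$ for $a \in A$.

In case (a), let $s \in S$. For $a \in A \cap sAs^{-1}$, the element $gas$ lies in $gsA$ and is at distance $|s|$ from $ga$. Hence $P_{gs}=P_g$. In case (b), define $Q_g$ from $gB$ in the same way. Then $P_g=Q_g$ since $g(A \cap B)$ is infinite, so $P_{gb}=P_g$ for $b \in B$. In both cases $P_g$ is a constant $P$, and $f(H) \subset P^{+M}$.

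For (c), let $B_0$ be a torsion-free nilpotent normal subgroup of finite index in $B$. Its centre $Z$ is infinite and finitely generated. It centralises the infinite group $A \cap B_0$, so $\langle A,Z \rangle$ is confined by (a). As $B$ normalises $Z$, a second application of (a) shows that $\langle A,B \rangle$ is confined.

The final assertion follows from (a).
\end{proof}

\subsection{Commensurated nilpotent subgroups}

Lemma~\ref{lem:enlarge} proves Proposition~\ref{prop:join} unless both subgroups are virtually nilpotent. The next lemma is the tool for that case.

\begin{lemma}\label{lem:comm}
If a finitely generated group $H$ has a commensurated subgroup $N$ that is infinite, finitely generated and virtually nilpotent, then $H$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $N$ is torsion-free and nilpotent. Let $Z \cong \mathbb{Z}^r$, with $r \geq 1$, be its centre. Roots are unique in $N$, so the centre of a finite-index subgroup $N'$ is $Z \cap N'$. Applying this to $N' = N \cap gNg^{-1}$, we see that $H$ commensurates $Z$. Conjugation thus defines a representation
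\[ \rho : H \to \mathrm{GL}(Z \otimes \mathbb{Q}) = \mathrm{GL}_r(\mathbb{Q}). \]
If a confined subgroup of $H$ contains $Z$, then $H$ is confined by Lemma~\ref{lem:enlarge}(a). So we assume that every admissible subgroup containing $Z$ is virtually nilpotent.

\begin{claim}
For every $g \in H$, the eigenvalues of $\rho(g)$ are roots of unity.
\end{claim}

Consider a subgroup generated by $Z$ and finitely many of its conjugates. The intersection of these abelian groups is central in it and has finite index in $Z$. So this subgroup is admissible by Lemma~\ref{lem:supply}, hence virtually nilpotent. It follows that the normal closure of $Z$ is amenable. Then $\langle Z,g \rangle$ is amenable, hence admissible, hence virtually nilpotent.

Let $Q$ be a nilpotent subgroup of finite index in $\langle Z,g \rangle$, of class $c$, and choose $j \geq 1$ with $g^j \in Q$. For $z_0$ in a sufficiently deep finite-index subgroup of $Z \cap Q$, the commutators $z_{i+1} := g^j z_i g^{-j} z_i^{-1}$ with $0 \leq i<c$ all lie in $Z$. In additive notation, $(\rho(g^j)-1)^c z_0 = z_c = 0$. So $\rho(g^j)$ is unipotent, which proves the claim.

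\medskip
These roots of unity have degree at most $r$ over $\mathbb{Q}$, so they belong to a finite set. Let $V \subset \mathbb{C}^r$ be a minimal non-zero $\rho(H)$-invariant subspace. The traces of the elements of $\rho(H)|_V$ take finitely many values. By Burnside's theorem on irreducible linear groups, $\rho(H)|_V$ contains a basis $u_1,\dots,u_n$ of $\mathrm{End}(V)$. An endomorphism $u$ is determined by the traces of the $uu_i$, so $\rho(H)|_V$ is finite.

Hence a finite-index subgroup $H_0 \leq H$ fixes a non-zero complex vector. Its fixed space is defined over $\mathbb{Q}$, so it fixes some non-trivial $z \in Z$. Each of the finitely many generators of $H_0$ commutes with a non-trivial power of $z$. Some non-trivial power of $z$ is therefore a central element of $H_0$. By Lemmas~\ref{lem:supply} and~\ref{lem:enlarge}, $H_0$ and $H$ are admissible.
\end{proof}

\subsection{Proofs of the main theorems}

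We finish the proof of Proposition~\ref{prop:join} by adapting the classical argument on maximal intersections of Sylow subgroups. Say that $N'$ \emph{virtually contains} $N$ if it contains a finite-index subgroup of $N$.

\begin{proof}[Proof of Proposition~\ref{prop:join}]
Let $H=\langle A,B \rangle$, with $A$ and $B$ admissible and $A \cap B$ infinite. By Lemma~\ref{lem:enlarge}, we may assume that $A$ and $B$ are virtually nilpotent. We may also assume that $H$ is not confined.

Let $\mathcal{N}$ be the set of infinite finitely generated virtually nilpotent subgroups of $H$ that are connected to $A$ by a chain of such subgroups with consecutive intersections infinite. Replacing $A$ with $B$ gives the same set, so $\mathcal{N}$ is invariant under conjugation by $A$ and by $B$.

No confined subgroup of $H$ has infinite intersection with a member of $\mathcal{N}$. Otherwise, applying Lemma~\ref{lem:enlarge}(c) along a chain would give a confined subgroup containing $A$ and $B$. This has two consequences:
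\begin{itemize}
\item an admissible subgroup having infinite intersection with a member of $\mathcal{N}$ belongs to $\mathcal{N}$;
\item the members of $\mathcal{N}$ have Hirsch length less than $2d+3$, by Lemma~\ref{lem:supply}.
\end{itemize}
Call $N \in \mathcal{N}$ \emph{maximal} if every member of $\mathcal{N}$ that virtually contains $N$ is commensurable with $N$. As Hirsch lengths are bounded, every member of $\mathcal{N}$ is virtually contained in a maximal one.

\begin{claim}\label{claim:max}
Two maximal members of $\mathcal{N}$ with infinite intersection are commensurable.
\end{claim}

If not, choose a counterexample $N,N'$ for which $K := N \cap N'$ has the largest possible Hirsch length. Passing to finite-index subgroups, we assume that $N$ and $N'$ are torsion-free and nilpotent. Since they are maximal and not commensurable, $K$ has infinite index in both.

Under the Mal'cev correspondence, $K$ determines a proper subalgebra $\mathfrak{k}$ of the rational nilpotent Lie algebra of $N$. The normaliser of $\mathfrak{k}$ is strictly larger than $\mathfrak{k}$. Choose $g \in N$ whose logarithm lies in this normaliser but not in $\mathfrak{k}$. Then $g$ commensurates $K$ and $h(\langle K,g \rangle) > h(K)$. Choose $g' \in N'$ in the same way.

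The group $\langle K,g,g' \rangle$ commensurates $K$. By Lemma~\ref{lem:comm} it is admissible, so it belongs to $\mathcal{N}$. Let $N''$ be a maximal member that virtually contains it. Both $N'' \cap N$ and $N'' \cap N'$ have Hirsch length greater than $h(K)$. By the choice of our counterexample, $N''$ is commensurable with both $N$ and $N'$. This contradiction proves the claim.

\medskip
Let $N_A$ and $N_B$ be maximal members that virtually contain $A$ and $B$ respectively. Both virtually contain $A \cap B$, so they are commensurable by Claim~\ref{claim:max}. For $a \in A$, the conjugate $aN_Aa^{-1}$ is maximal and virtually contains $A$, so it is commensurable with $N_A$. Thus $A$ commensurates $N_A$, and similarly $B$ commensurates $N_B$. Therefore $H$ commensurates $N_A$, and $H$ is admissible by Lemma~\ref{lem:comm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
The two subgroups are admissible for every choice of $(X,\mathcal{P})$, hence so is $H$ by Proposition~\ref{prop:join}. If $H$ is not virtually nilpotent, it is confined for every $(X,\mathcal{P})$. In other words, it is coarsely parabolic.
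\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $(i) \Rightarrow (ii)$, it suffices to show that $H$ is admissible for every $(X,\mathcal{P})$. Lemma~\ref{lem:supply} covers amenable groups and algebraically thick groups of order $0$. For higher orders, we argue by induction. List the subgroups of the defining family so that each one after the first has infinite intersection with an earlier one. They are admissible by the induction hypothesis, and Proposition~\ref{prop:join} shows that the subgroup they generate is admissible. It has finite index, so $H$ is admissible by Lemma~\ref{lem:enlarge}.

The implication $(ii) \Rightarrow (iii)$ holds because coarse embeddings are regular. For $(iii) \Rightarrow (iv)$, a hyperbolic group is hyperbolic relative to the trivial subgroup, and a coarse embedding of an infinite group has unbounded image.

Finally, $(iv) \Rightarrow (i)$ is well known; see \cite{HS17}. By Assouad's theorem \cite{Ass83}, a virtually nilpotent group coarsely embeds into some $\mathbb{R}^n$. It therefore coarsely embeds into $\mathbb{H}^{n+1}$ through a horosphere, and hence into any uniform lattice of $\mathrm{Isom}(\mathbb{H}^{n+1})$.
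\end{proof}

\end{document}
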